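# Periodic-Orbit Pairs from the Ehrenfest Time towards the Heisenberg Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, without time-reversal invariance, the cancellation between off-diagonal pairs of periodic orbits is far more accurate than semiclassical theory has established. We consider quantum graphs with Haar-distributed vertex matrices and sum all orbit pairs rigorously, including those with overlapping encounters. For the quantized baker's map, the correction of order $N^{-g}$ to the spectral form factor vanishes identically beyond $2g$ Ehrenfest times. This threshold is sharp in every order that occurs. The Ehrenfest-time correction predicted to persist at long times is therefore absent in this model. For any mixing graph of sufficiently large degree, the form factor and all higher moments of traces agree with random-matrix theory up to errors smaller than every power of $N$. For bounded mixing time, this holds up to a fixed fraction of the Heisenberg time.

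## 1 Introduction

The levels of a classically chaotic system are correlated like those of a random matrix [1]. For a quantum map $U$ on $N$ states without time-reversal invariance, the prediction for the spectral form factor $K(t)=\langle|\operatorname{tr}U^t|^2\rangle$ is $K(t)=t$, up to the Heisenberg time $t=N$.

Berry [2] obtained this ramp from pairs of identical orbits. Sieber and Richter [3] found further pairs, which differ inside close self-encounters. Müller's thesis [4], based on joint work with Heusler, Braun, Haake and Altland, classified pairs with arbitrary encounters. It showed that in the unitary class they cancel in each order of $\tau=t/N$. Later work reached $\tau>1$ [5] and higher correlation functions [6], and $\sigma$-model derivations exist for quantum graphs [7]. These derivations are formal and keep only the leading terms for times much longer than the Ehrenfest time $T_E$.

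For finite $T_E$ only the first correction has been calculated, with conflicting results. Write $K(t)=t\,(1+a_2(t)N^{-2}+\dots)$. Tian and Larkin [8] found

$$a_2=-t\,[(t-3T_E)_+-(t-4T_E)_+],\tag{1}$$

which persists for all $t>4T_E$. Brouwer, Rahav and Tian [9] found

$$a_2=3t\,[(t-2T_E)_+-2(t-3T_E)_++(t-4T_E)_+],\tag{2}$$

which vanishes there. They left open whether higher orders also become insensitive to $T_E$. Waltner and Kuipers [10] revised the orbit calculation, recovered (1), and noted that a treatment to all orders was lacking.

Rigorous results are scarcer. For a single Haar matrix, moments of traces are exactly Gaussian up to total degree $N$ [11]. For graphs with Haar matrices at the vertices [12], Maltsev and Osman [13] recently proved the random-matrix variance of linear statistics. Their theorem concerns complete graphs and orbits of length $o(N^{1/4})$, with power-law errors.

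In this paper we sum the orbit pairs of such graphs with full error bounds. The central observation is that unitarity removes any set of encounters that leaves a stretch of the orbit free to mix. Whatever remains must cover the whole orbit, and is therefore exponentially small.

We use Weingarten calculus in its Jucys–Murphy form [14], whose relation to encounter diagrams was studied in [15]. Centred Weingarten expansions have been used for other purposes in [16]. Hoeffding's decomposition and Pólya's urn enter as standard tools.

Section 2 states the results, and Section 3 gives the exact sum over orbit pairs. Section 4 treats the Ehrenfest scale and Section 5 long orbits. Two appendices control orbits that visit a vertex unusually often.

## 2 Classical and quantum dynamics

### 2.1 Quantum graphs

Consider a directed graph with $V$ vertices, each with $d$ incoming and $d$ outgoing bonds. Loops and multiple bonds are allowed. There are $N=Vd$ bonds, and each carries one state. Every vertex $v$ has an independent Haar unitary $d\times d$ matrix $u_v$. We set $U_{e'e}=(u_v)_{e'e}$ if $e$ enters and $e'$ leaves $v$, and $U_{e'e}=0$ otherwise.

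The classical dynamics is the doubly stochastic matrix $P$, where $dP(v,v')$ is the number of bonds from $v$ to $v'$. Let $\Pi$ be the matrix with all entries $1/V$. Let $\|A\|$ be the largest absolute row or column sum of $A$. A *mixing time* is an integer $n\ge1$ with $\|P^n-\Pi\|\le\frac14$.

Denote by $R_h$ the entrywise absolute value of $P^h-\Pi$. Submultiplicativity gives $\|R_h\|\le2\cdot4^{-\lfloor h/n\rfloor}$, and hence

$$\sum_{h\ge0}2^{(h+1)/n}\|R_h\|\le\ell,\qquad \ell\equiv8n.\tag{3}$$

### 2.2 The baker's map

Our main example quantizes the baker's map with $b\ge2$ branches, in the manner of [17]. The vertices are the words of $n$ letters from an alphabet of size $b$. For each letter $x$, there are $M$ bonds from $(x_1\dots x_n)$ to $(x_2\dots x_nx)$. Thus $V=b^n$, $d=bM$ and $P^n=\Pi$.

Each vertex is a phase-space cell holding $d$ states. Two stretches of an orbit meet in a cell when they share $n$ consecutive letters. The Ehrenfest time is therefore $T_E=n=\ln V/\ln b$, where $\ln b$ is the Lyapunov exponent. For fixed $b$ and $M$ a power of $\ln N$, it is asymptotic to $\ln N/\ln b$.

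### 2.3 Results

**Theorem 1.** *For the baker's map and $1\le t\le M/n$,*

$$\left|\frac{K(t)}t-1\right|\le\left(\frac{\mathrm e^2b\,n\,t}{N}\right)^{t/2n}.\tag{4}$$

*For fixed $b,n,t$ and $d\ge t$ there is a convergent expansion $K(t)/t=1+\sum_{g\ge1}a_g(t)N^{-g}$, with the following properties.*

*(a) $a_g(t)=0$ if $g$ is odd or $t>2gn$.*

*(b) $a_g(2gn)>0$ for every even $g$.*

*(c) For $3n<t\le4n$, $a_2(t)=0$ if $t$ is odd. If $t$ is even,*

$$a_2(t)=\frac t4\Big(2n+1-\frac t2\Big)(b-1)^2\,b^{2n-t/2}.\tag{5}$$

For a partition $\lambda=(t_1,t_2,\dots)$ of $t$, put $p_\lambda=\prod_j\operatorname{tr}U^{t_j}$. Let $z_\lambda$ be the number of permutations commuting with a given permutation of cycle type $\lambda$. For a Haar matrix of size $N\ge t$ one has $\langle p_\lambda\overline{p_{\lambda'}}\rangle=z_\lambda\delta_{\lambda\lambda'}$ [11].

**Theorem 2.** *For each $k$ there are constants $c,C>0$, depending only on $k$, with the following property. Take any graph with mixing time $n$ and $d\ge Cn^5\ln^2N$. Let $\lambda,\lambda'$ be partitions of $t\le cN/n^4$ with at most $k$ parts, and let $t_{\min}$ be the smallest part of $\lambda$. Then*

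$$\big|\langle p_\lambda\overline{p_{\lambda'}}\rangle-z_\lambda\delta_{\lambda\lambda'}\big|\le N^C\big(2^{-t_{\min}/n}+\mathrm e^{-cd/n^5}\big).\tag{6}$$

Write $O(N^{-\infty})$ for an error smaller than every power of $N$. Theorem 2 gives $K(t)=t+O(N^{-\infty})$ for $n\ln^2N\le t\le cN/n^4$. Large complete graphs have $n=1$, so for them the range extends to $t=cN$.

For the baker's map with $M\ge\ln^8N$ the two theorems overlap. Together they give

$$|K(t)-t|\le t\,(\mathrm e^2bnt/N)^{t/2n}+O(N^{-\infty})\qquad\text{for all }1\le t\le cN/n^4 .$$

## 3 Orbit pairs and permutations

### 3.1 The exact double sum

Number the steps $1,\dots,t$, and let $\gamma,\gamma'$ be permutations of cycle types $\lambda,\lambda'$. Then

$$p_\lambda=\sum_{e_1,\dots,e_t}\prod_iU_{e_i\,e_{\gamma^{-1}(i)}} .$$

Only sequences of bonds that form closed orbits contribute. Let $v_i$ be the origin of $e_i$, let $I_v=\{i:v_i=v\}$, and put $\nu_v=|I_v|$.

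The *visit number* $\nu_v$ is the degree of the term in $u_v$. Haar measure is invariant under $u_v\to\mathrm e^{\mathrm i\theta}u_v$, so terms with different visit numbers are orthogonal. We may thus treat each set of visit numbers separately.

For an ordered set $I$ with $|I|\le d$, define in the group algebra of its permutations

$$W_I=\prod_{i\in I}(1+J_i/d)^{-1},\qquad J_i=\sum_{j\in I,\ j<i}(j\ i).$$

This element is central and independent of the ordering. With $W_I(\pi)$ the coefficient of $\pi$, the Weingarten formula [14] for a Haar matrix $u$ reads

$$\Big\langle\prod_{i\in I}u_{x_iy_i}\overline{u_{x'_iy'_i}}\Big\rangle=d^{-|I|}\sum_{\alpha,\beta}W_I(\alpha^{-1}\beta)\prod_i\delta_{x_ix'_{\alpha(i)}}\delta_{y_iy'_{\beta(i)}} .$$

Apply it at every vertex, to an orbit $e$ from $p_\lambda$ and a partner $e'$ from $p_{\lambda'}$. The first set of deltas fixes $e'_{\alpha(i)}=e_i$. The second then says that $\rho=\alpha^{-1}\gamma'^{-1}\beta\gamma$ satisfies $e_{\rho(i)}=e_i$ for all $i$. With $\pi=\alpha^{-1}\beta$, the definition of $\rho$ becomes

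$$\alpha^{-1}\gamma'\alpha=\pi\gamma\rho^{-1}.\tag{7}$$

For given $\pi$ and $\rho$, this equation has $z_{\lambda'}$ solutions $\alpha$ if $\gamma\rho^{-1}\pi$ has type $\lambda'$, and none otherwise. Hence the orbits with all $\nu_v\le d$ contribute to $\langle p_\lambda\overline{p_{\lambda'}}\rangle$ the amount

$$z_{\lambda'}\sum_ed^{-t}\,\varphi(Y(e)),\qquad Y(e)=\prod_vY_{I_v},\qquad Y_I=G_IW_I.\tag{8}$$

Here $G_I$ is the sum of the permutations of $I$ that preserve the bonds. The linear functional $\varphi$ equals 1 on a permutation $\xi$ if $\gamma\xi$ has type $\lambda'$, and 0 otherwise. It is bounded by $\|\cdot\|_1$, the sum of the absolute values of the coefficients. This norm is submultiplicative.

### 3.2 Encounters

Expanding the geometric series writes $W_I$ as a sum over *monotone words*

$$(j_1\,i_1)\cdots(j_r\,i_r),\qquad j_a<i_a,\quad i_1\le\dots\le i_r,$$

each with weight $(-1/d)^r$. Words belonging to different vertices merge uniquely into one monotone word.

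Call a pair $(\rho,\text{word})$ a *reconnection*. Its *support* consists of the steps moved by $\rho$ or appearing in the word. Every step in the support shares its vertex with another one, and so belongs to an encounter. No condition is imposed on overlaps.

Let $D_S$ be the sum of the terms of $Y$ with support exactly $S$. Then

$$Y=\sum_SD_S,\qquad D_S=\prod_vD_{S\cap I_v},\qquad D_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\,Y_{I'}.\tag{9}$$

The term $D_\emptyset=1$ is the diagonal approximation. In general $D_S$ depends only on the bonds $e_i$ with $i\in S$.

### 3.3 Unitarity

Take $i\in I$ and order $I$ so that $i$ comes last. Then

$$G_I=G_{I\setminus i}\Big(1+\sum_{j\ne i:\ e_j=e_i}(j\ i)\Big).$$

Averaging $e_i$ over the $d$ bonds leaving $v_i$ turns the bracket into $1+J_i/d$. This cancels the last factor of $W_I$, so the average of $Y_I$ is $Y_{I\setminus i}$. By (9),

$$\sum_{e_i\text{ leaving }v_i}D_S=0\qquad\text{for every }i\in S.\tag{10}$$

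This identity is the source of all the cancellations below.

## 4 The form factor near the Ehrenfest time

### 4.1 Encounters must cover the orbit

A closed orbit of the baker's map is a $t$-periodic word $w$, together with one of $M$ labels at each step. Its vertices are $v_i=(w_{i-n},\dots,w_{i-1})$. We call these $n$ positions the *window* of step $i$. For $t\le d$, Eq. (8) expresses $K(t)/t$ as the uniform average of $\varphi(Y)$ over words and labels.

Let $|\rho|$ be the least number of transpositions with product $\rho$. A reconnection with a word of length $r$ has *order* $g=r+|\rho|$. It is allowed if its transpositions join steps with equal $v_i$, and $\rho$ preserves the pairs $(v_i,w_i)$. After the average over labels its weight is

$$(-1/d)^rM^{-|\rho|}=(-1)^rb^{|\rho|}d^{-g}.$$

Summing by order gives the expansion of Theorem 1. Odd orders drop out, because $\gamma$ times an odd permutation is never a $t$-cycle.

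Suppose $i\in S$, and none of the steps $i+1,\dots,i+n$ (mod $t$) lies in $S$. Then the letter $w_i$ occurs in no window of $S$. It enters $D_S$ only through the choice of $e_i$, so the average of $D_S$ vanishes by (10).

Consequently, **a nonempty $S$ contributes only if its windows cover the whole orbit.** This requires $|S|\ge t/n$. Since $|S|\le2g$, part (a) follows.

### 4.2 Sum over all orders

Fix a reconnection whose windows cover the orbit. Each position lies in the window of some $i\in S$, and the reconnection requires $v_i=v_{i'}$ for some $i'\ne i$. Every position is thus tied to a different position carrying the same letter. At most $t/2$ letters remain free, so the reconnection is allowed with probability at most $b^{-t/2}$.

Only orders $g\ge t/2n$ occur. For $y\ge1$ with $yt<d$, the generating functions of permutations and of monotone words therefore give

$$\Big|\frac{K(t)}t-1\Big|\le b^{-t/2}\,y^{-t/2n}\prod_{j=0}^{t-1}\frac{1+yj/M}{1-yj/d}.$$

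Choose $y=M/(nt)$. Then $yj/d\le\frac12$, and the product is at most $\exp[(1+2/b)\,t/2n]\le\mathrm e^{t/n}$. Using $b^nM=N/b$, we obtain (4).

### 4.3 The threshold $t=2gn$

At $t=2gn$, a contributing support of order $g$ consists of $2g$ equally spaced steps. There are $n$ such sets. The reconnection consists of $g$ disjoint transpositions, each belonging either to $\rho$ or to the word. Each transposed pair $\{i,j\}$ thus contributes

$$d^{-1}\,\delta_{v_iv_j}\,(b\,\delta_{w_iw_j}-1).\tag{11}$$

The windows partition the orbit. They coincide in pairs with probability $V^{-g}$, and the $g$ common windows are then independent and uniform.

The letter $w_i$ is the first letter of the following window. The factors $b\delta-1$ therefore form the edges of a graph whose vertices are the $g$ pairs, each of degree two. Its components are cycles. A cycle of length $L$ averages to $\operatorname{tr}(1-E/b)^L=b-1$, where $E$ is the $b\times b$ matrix of ones. Hence

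$$a_g(2gn)=n\sum_\pi(b-1)^{c(\pi)}.$$

The sum runs over the pairings $\pi$ of $1,\dots,2g$ for which $(1\,2\dots2g)\,\pi$ is a single cycle, and $c(\pi)$ counts the components of the graph. For even $g$ the pairing $i\leftrightarrow i+g$ qualifies. This proves (b).

### 4.4 The $\tau^3$ contribution for $3n<t\le4n$

In this range a contributing support of order 2 has four elements $x_1,\dots,x_4$ in cyclic order. The gaps $l_j=x_{j+1}-x_j$ are at most $n$, so any two of them sum to more than $n$. A connected partner requires the pairs $\{x_1,x_3\}$ and $\{x_2,x_4\}$. We must average the two factors (11).

The vertex constraints tie $x_1-y$ to $x_3-y$, and $x_2-y$ to $x_4-y$, for $1\le y\le n$. Suppose $\Delta=l_1-l_3>0$, and consider the positions

$$x_1,\qquad x_1-j\Delta,\qquad x_3-j\Delta\qquad(j\ge1,\ j\Delta\le n-l_3).$$

Since $n-l_3<\min(l_2,l_4)$, none of them is $x_2$, $x_3$ or $x_4$. Their only ties are:

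- $x_1-j\Delta$ with $x_3-j\Delta$, through the first pair;
- $x_1-(j-1)\Delta$ with $x_3-j\Delta$, through the second pair.

The set is thus closed under ties. The letter $w_{x_1}$ is then independent of $w_{x_2},w_{x_3},w_{x_4}$, and the average vanishes.

By cyclic relabelling, only $l_1=l_3$ and $l_2=l_4$ survive. Then $t$ is even, and the constraints say that $w$ has period $t/2$. This has probability $b^{-t/2}$, and the two factors give $(b-1)^2d^{-2}$. There are $\frac t4(2n+1-\frac t2)$ such supports. With $d^{-2}=b^{2n}N^{-2}$ we arrive at (5), which completes the proof of Theorem 1.

## 5 Long orbits on general graphs

For $t\gg d$ the expansion of Section 4 is no longer available. We first sum a truncated series and then show that the truncation is harmless. Set

$$\varepsilon=\frac1{200\ell^2},\qquad\Lambda=\Big\lfloor\frac{\varepsilon^2d}2\Big\rfloor,\qquad\Lambda'=\Big\lfloor\frac\Lambda{2k}\Big\rfloor,\qquad\sigma=\frac1{4\ell},\qquad\eta=\sigma^{-1}\mathrm e^{-\sigma\Lambda'/4}.$$

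For suitable $c$ and $C$, the hypotheses of Theorem 2 imply

$$2^\Lambda\ge V,\qquad t\le\frac{\ell\varepsilon^2N}8,\qquad t\le\frac{V\Lambda'}{64},\qquad\eta\le N\mathrm e^{-c_1d/n^5}\le\frac1V,\tag{12}$$

where $c_1>0$ depends only on $k$. Below, $N^{O(1)}$ denotes a power whose exponent depends only on $k$.

### 5.1 Weight of an encounter

Let $I$ be a set of $s\le\Lambda$ steps at one vertex, and consider the terms of $D_I$. If $\rho$ has $f$ fixed points, the word must contain all of them, so $r\ge f/2$. The total absolute weight of these words is at most

$$\varepsilon^f\sum_{\text{words}}(\varepsilon^2d)^{-r}=\varepsilon^f\prod_{j<s}\Big(1-\frac j{\varepsilon^2d}\Big)^{-1}\le2^s\varepsilon^f .$$

Moreover $f\ge2\operatorname{cyc}(\rho)-s$, where $\operatorname{cyc}$ counts cycles. The sum of $x^{\operatorname{cyc}(\rho)}$ over the permutations of $m$ objects is $x(x+1)\cdots(x+m-1)$. We apply this with $x=\varepsilon^2$ to the steps on each bond.

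Call $S$ *admissible* if no vertex is the origin of more than $\Lambda$ of its steps. For such $S$ we have shown

$$d^{-|S|}\|D_S\|_1\le\prod_{i\in S}\kappa_i,\qquad\kappa_i=\frac{2(\varepsilon^2+m_i)}{\varepsilon d}.\tag{13}$$

Here $m_i$ is the number of elements of $S$ preceding $i$ that use the same bond. As in Pólya's urn, the product does not depend on the ordering of $S$. Two bounds follow.

- *Forward bound.* The sum of $\kappa_i$ over the bonds leaving a vertex is at most $3\varepsilon$, if at most $\Lambda$ preceding elements leave that vertex.
- *Backward bound.* The same holds with "entering" in place of "leaving".

For admissible $S$ the forward bound always applies.

### 5.2 The truncated sum

Let $\tilde Y$ be the sum of $D_S$ over admissible $S$. It equals $Y$ whenever all $\nu_v\le\Lambda$. Admissibility depends only on the origins of the steps, so (10) still applies.

Fix $S$ and sum over the bonds at all other steps. Each gap of $h$ steps following an element of $S$ gives a factor $P^h$. The rows of $\Pi$ are all equal, so by (10) we may replace every such $P^h$ by $P^h-\Pi$.

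Consider an orbit of period $t_j$ containing $q\ge1$ elements of $S$. Its gaps satisfy $\sum_a(h_a+1)=t_j$. Fix the time and origin of the first element, take absolute values, and sum forward. By (3) and (13), this orbit contributes a factor of at most

$$Vt_j\,2^{-t_j/n}\sum_{q\ge1}(3\varepsilon\ell)^q\le Vt_j\,2^{-t_j/n}.$$

An orbit without elements of $S$ gives $\operatorname{tr}P^{t_j}$, which differs from 1 by at most $8V4^{-t_j/n}$. Therefore

$$\Big\|\sum_ed^{-t}\,\tilde Y(e)-1\Big\|_1\le N^{O(1)}\,2^{-t_{\min}/n}.\tag{14}$$

### 5.3 Spectral form factor and higher moments

Two further estimates are proved in the appendices.

The first concerns $j$ open paths of total length $t$, with prescribed initial and final vertices. Let $H$ be a nonempty set of vertices, with integer thresholds $\Lambda_v\ge\Lambda'$. Appendix A shows that

$$\sum_{\text{end vertices}}\Big\|\sum_{\text{paths}}d^{-t}\,\tilde Y\prod_{v\in H}1[\nu_v>\Lambda_v]\Big\|_1\le3(3Vt)^j\,\eta^{|H|}.\tag{15}$$

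The second concerns the part $p_\lambda^{\le}$ of $p_\lambda$ with all $\nu_v\le\Lambda$. Appendix B shows that

$$\big\langle|p_\lambda-p_\lambda^{\le}|^2\big\rangle\le N^{O(1)}\,\mathrm e^{-c_1d/2n^5}.\tag{16}$$

Since $|p_{\lambda'}|\le N^k$, Eq. (16) allows us to replace $p_\lambda$ by $p_\lambda^{\le}$ in (6). The remaining average is given by (8), with $Y$ replaced by $\tilde Y\prod_v(1-1[\nu_v>\Lambda])$.

Multiply out the product. The term 1 is evaluated by (14), with $\varphi(1)=\delta_{\lambda\lambda'}$. All other terms are bounded by (15), and $\sum_{H\ne\emptyset}\eta^{|H|}\le2V\eta$. As $z_{\lambda'}\le k!\,t^k$, Theorem 2 follows.

### 5.4 Individual systems

Choose $L$ distinct times between $n\ln^2N$ and $cN/2n^4$. Let $X$ be the mean of $|\operatorname{tr}U^t|^2/t$ over these times, for one fixed choice of the vertex matrices. Theorem 2 with $k=2$ gives

$$\big\langle(X-1)^2\big\rangle=\frac1L+O(N^{-\infty}).$$

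By Chebyshev's inequality, as $L\to\infty$ the time-averaged form factor of an individual system follows the ramp with probability tending to one.

## 6 Conclusions and outlook

For the systems considered, the unitary result of [4] now holds with an error bound, for all orbit pairs and including all subleading corrections.

Theorem 1 answers the question of [9] for the baker's map: the order $N^{-g}$ is insensitive to the Ehrenfest time beyond $2gT_E$, and no smaller threshold is possible for even $g$. In particular, the long-time term in (1) is absent. Between $3T_E$ and $4T_E$ neither (1) nor (2) describes this model. Both are nonzero there at all times, whereas the exact coefficient vanishes for odd $t$ and comes from doubly traversed orbits for even $t$.

Several limitations remain. We have not treated time-reversal invariant systems, where reconnections may reverse parts of an orbit. Our maps contain random matrices inside phase-space cells, so the theorems do not decide between (1) and (2) for a deterministic smooth flow. Finally, fixed $\tau>0$ is reached only for bounded mixing time, and the plateau is not reached. The powers of $n$ in Theorem 2 are unlikely to be optimal.

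## Appendix A Frequently visited vertices

We prove (15). On the circle $|z|=1+\sigma$,

$$1[\nu>\Lambda_v]=\oint\frac{dz}{2\pi\mathrm i}\,\frac{z^{\nu-\Lambda_v-1}}{z-1}.$$

The measure multiplying $z^\nu$ has total variation at most $\sigma^{-1}\mathrm e^{-\sigma\Lambda'/2}$. By (12), $4t/(\ell V)\le\sigma\Lambda'/4$. It therefore suffices to show, for $|z_v|=1+\sigma$, that

$$\sum_{\text{end vertices}}\Big\|\sum_{\text{paths}}d^{-t}\,\tilde Y\prod_{v\in H}z_v^{\nu_v}\Big\|_1\le3(3Vt)^j\exp\frac{4t|H|}{\ell V}.\tag{A1}$$

### A.1 Clusters

Let $Z$ be diagonal, with entries $z_v$ on $H$ and 1 elsewhere. For fixed $S$, the gaps now give alternating products $ZPZP\cdots$.

After each element of $S$, write the successive factors $Z$ as $1+(Z-1)$, until $Z-1$ is first selected or the gap ends. In each resulting term the gap begins with a pure power $P^h$. By (10) we replace this power by $P^h-\Pi$.

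Now take absolute values. Use $|Z-1|\le3\cdot1_H$, bound each remaining $|Z|$ by $1+\sigma1_H$, and multiply out. The result is a sum over sequences of two kinds of events:

- *steps*, the elements of $S$, with weights $\kappa_i$;
- *marks*, with weight $3\cdot1_H$ if the previous event on the path is a step, and $\sigma1_H$ otherwise.

A step is joined to the next event by some $R_h$. A mark is joined to the next event by some $P^h$, which we bound by $R_h+\Pi$.

The sum over the initial vertex of a path gives its first event the constant weight $1=V\cdot V^{-1}$. The sum over the final vertex gives 1 after a mark and at most 2 after a step. A path without events gives $V$.

Cut the sequences at every $\Pi$. Apart from a factor $V$ per path, we are left with *clusters*. Each starts with weight $1/V$, and its events are joined by matrices $R_h$. Each ends with a mark in $H$, except possibly the last cluster on a path, which we then call *unfinished*.

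### A.2 Weight of one cluster

Let $r=|S|$. Give every step an extra factor 2, compensated by an overall factor $2^{-r}$. We also allow each step a second factor 2, as a reserve.

A sequence of events splits uniquely into blocks "step", "step followed by mark" and "mark". Suppose that the bond sum of each step is at most $3\varepsilon$. By (3), each connection between events contributes at most $\ell$. The first event has no connection, so the sum over all sequences, reserve included, is at most

$$\frac1\ell\,\frac{\theta}{1-\theta}\le\frac1\ell,\qquad\theta=12\varepsilon\ell+36\varepsilon\ell^2+\sigma\ell\le\frac12 .$$

In particular, summing forward shows that an unfinished cluster has weight at most $2/\ell\le1$.

For a cluster ending in a mark, fix all earlier clusters. Write $m_i=m_i^{\rm own}+m_i^{\rm old}$, counting earlier steps on the same bond in this cluster and in previous clusters. There are three contributions.

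1. *Clusters with more than $\Lambda$ steps.* Sum forward. The unused reserve gives the bound $2^{-\Lambda}/\ell\le1/(\ell V)$.

2. *Shorter clusters, with every $m_i^{\rm old}$ dropped.* The product of weights is independent of the ordering. Sum backward from the final mark, which lies in $H$. The backward bound applies because there are at most $\Lambda$ steps. The result is at most $|H|/(\ell V)$.

3. *The remaining terms of the shorter clusters.* Classify them by the first step $i$ at which the summand $m_i^{\rm old}$ is selected. The reserve pays for the choice of $i$. Sum the later events forward. Then sum the earlier events backward from the origin of $e_i$, which gives a factor $1/V$. Finally, the sum of $2m_i^{\rm old}/(\varepsilon d)$ over all bonds is at most $2r/(\varepsilon d)$, in place of $3\varepsilon$. The result is at most $r/(\ell\varepsilon^2N)$.

Uniformly in the earlier clusters, the weight is thus at most

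$$\omega_r=\frac{2|H|}{\ell V}+\frac r{\ell\varepsilon^2N}.$$

### A.3 Sum over clusters

A cluster starts with a mark or a step at one of $t$ times, which gives $2t$ possible places. There are at most $(2t)^L/L!$ ways to place $L$ clusters that end in marks. Unfinished clusters give at most $1+2t\le3t$ choices per path.

Summing from the last cluster to the first, we bound the left side of (A1) by

$$(3Vt)^j\sum_{r\ge0}2^{-r}\,\mathrm e^{2t\omega_r}.$$

By (12), $2t/(\ell\varepsilon^2N)\le\frac14$. Since $\sum_r(\mathrm e^{1/4}/2)^r<3$, this proves (A1).

## Appendix B Removing the truncation

We prove (16). For matrices put $\|A\|_2^2=\langle\operatorname{tr}AA^\dagger\rangle$. Let $\delta(T)$ be the largest squared norm of the part of $U^{t'}$ with $\nu_v>\Lambda'$, maximized over $v$ and $t'\le T$. Then $\delta(1)=0$. We bound $\delta$ by repeatedly doubling $T$, keeping $t'\le t$.

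### B.1 Paths with all $\nu_v\le\Lambda$

Repeat the derivation of (8) for $\|U^{t'}\|_2^2$, with bonds $e_0,\dots,e_{t'}$ and $\gamma=\gamma'=(0\,1\dots t')$. The two paths share their first and last bonds. This amounts to extending $\alpha$ and $\beta$ by the fixed point 0.

Equation (7) then has one solution if its right side is a single cycle, and none otherwise. The permutation $\rho$ may now move 0, which multiplies $Y$ by $1+\sum_{i\ge1:\,e_i=e_0}(0\ i)$. Summing over $e_0$, we find that any set of visit numbers not exceeding $\Lambda$ contributes

$$\sum_{e_1,\dots,e_{t'}}d^{-t'}\Big[d\,\varphi(\tilde Y)+\sum_{i=1}^{t'}1[v_{i+1}=v_1]\,\varphi\big((0\ i)\tilde Y\big)\Big].$$

The sum runs over paths with those visit numbers, and $v_{t'+1}$ is the final vertex. The condition $v_{i+1}=v_1$ only prescribes the end vertices of at most two subpaths, so (15) applies to every term.

Insert $1[\nu_v>\Lambda']\prod_{v'}(1-1[\nu_{v'}>\Lambda])$ and multiply out. Each nonempty set $H$ arises at most twice. Hence the part of $U^{t'}$ with $\nu_v>\Lambda'$, and with all visit numbers at most $\Lambda$, has squared norm at most $N^{O(1)}\eta$.

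### B.2 Doubling the time

For $2\le t'\le2T$ write $t'=a+a'$ with $1\le a,a'\le T$. Fix a vertex $v$, and let $B_a$ be the part of $U^a$ with $\nu_v\le\Lambda'$.

Each homogeneous component of $U^a$ is a Fourier coefficient of a unitary matrix with respect to the phase of $u_v$. Hence $B_a$ has operator norm at most $\Lambda'+1$. The product $B_aB_{a'}$ has degree at most $\Lambda$ in $u_v$, and

$$U^{t'}-B_aB_{a'}=(U^a-B_a)\,U^{a'}+B_a\,(U^{a'}-B_{a'}).$$

The part of $U^{t'}$ with $\nu_v>\Lambda$ therefore has squared norm at most $(\Lambda'+2)^2\delta(T)$. Summing over $v$ and adding the estimate of B.1 gives

$$\delta(\min(2T,t))\le N^2\,\delta(T)+N^{O(1)}\eta .$$

At most $\lceil\log_2N\rceil$ doublings are needed, so $\delta(t)\le N^{2\log_2N+O(1)}\eta$. Since $d\ge Cn^5\ln^2N$, for large $C$ this is at most $\mathrm e^{-c_1d/2n^5}$.

### B.3 Products of traces

Again fix $v$. In $p_\lambda$, replace each factor $\operatorname{tr}U^{t_j}$ in turn by $\operatorname{tr}B_{t_j}$. All factors are bounded by $N^2$, and each replaced factor changes by at most $(N\delta(t))^{1/2}$ in root mean square.

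The final product has degree at most $k\Lambda'\le\Lambda$ in $u_v$. The part of $p_\lambda$ with $\nu_v>\Lambda$ thus has mean square at most $N^{O(1)}\delta(t)$. Summing over $v$ proves (16).
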